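# Labor's Share and the Turnpike in Production Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper gives a sharp condition on elasticities and income shares under which a multisector economy converges to its stationary state, whatever the discount factor. Sectors produce under constant returns and without joint production, buy from one another on an arbitrary network with arbitrary lead times, and may charge constant markups. Suppose that all elasticities of substitution, including the household's intertemporal elasticity, lie between $a$ and $b$, and that the intertemporal elasticity is at most one. Then every equilibrium path on which the ratio of wages to consumption spending stays above a constant larger than $\big(\frac{b-a}{b+a}\big)^2$ converges geometrically. The result is global, and the threshold does not depend on the number of goods. It cannot be lowered. If $a\le1\le b$, then for every smaller labor share and every discount factor there is a three-good economy whose optimal path is a cycle.

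## 1 Introduction

Does a competitive economy that is left undisturbed come to rest? In the one-good growth model it does, however impatient the household. With many goods there are two classical answers. The turnpike theorems say that it does if the household is patient enough, where the patience required depends on the technology. The theorem of Boldrin and Montrucchio (1986) says that without patience any smooth law of motion, periodic or chaotic, is optimal in some concave economy. Neither answer tells us whether a given model with many sectors will settle down. One would like a condition on the magnitudes that economists estimate, elasticities of substitution and income shares, which holds for every discount factor and every network. The benchmark is the economy of Long and Plosser (1983), which always converges but in which every elasticity equals one. This paper determines how far from that benchmark one can go.

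Consider a cabinetmaker who combines joiners hired today, boards sawn last year and veneer cut the year before. All three inputs are labor, bought at different dates. Suppose that wages were high two years ago and low last year, so that veneer is dear and boards are cheap. If the inputs substitute for one another equally well, this history affects the demand for joiners only through the overall cost of cabinets. But suppose that joinery replaces veneer more readily than it replaces boards. Then the old pattern of wages raises the demand for labor today, even if cabinets cost no more than usual. Today's wage rises, and next year's cabinetmaker faces the same pattern in reverse. Differences among elasticities thus allow past wages to echo.

The echo meets a resistance, since a high wage lowers the demand for the labor to which it is paid. The resistance is proportional to the wage bill. The echo works through the whole cost of consumption, which includes interest and profit as well as wages. Their relative strength is therefore governed by the ratio of wages to consumption spending, which we call the labor share.

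Our main result makes this comparison exact. Let all elasticities lie in $[a,b]$, let the intertemporal elasticity be at most one, and write

$$\kappa:=\Big(\frac{b-a}{b+a}\Big)^2 .$$

We prove that on any equilibrium path that fails to converge, the lower limit of the labor share is at most $\kappa$. No functional form is imposed on the technologies, the path may start anywhere, and the equilibrium need not be efficient. If the labor share stays above two thirds, for instance, perpetual fluctuations require elasticities that differ by a factor of more than nine. We then construct optimal cycles with a labor share as close to $\kappa$ as we please.

The proof rests on an inequality for a single firm. We measure the distance between two price–quantity pairs by the signed area enclosed by the demand curves of elasticities $a$ and $b$ through them. The area at a firm's output is at least the sum of the areas at its inputs. This inequality passes through any network, from the household back to labor, and the labor market then turns it into a bound on the movement of wages.

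The model has one primary factor and no joint production. Capital in it consists of goods in process, with gestation periods of any length. Machines that yield services and also survive their use are not covered.

### 1.1 Related literature

The turnpike theorem for discount factors near one is due to Scheinkman (1976), Cass and Shell (1976), Rockafellar (1976) and Brock and Scheinkman (1976). McKenzie (1986) surveys it. The quantitative versions compare the discount rate with curvature moduli of a Hamiltonian or of a reduced-form utility (see also Montrucchio, 1995), and Venditti (1997) derives such moduli from the underlying technologies. Araujo and Scheinkman (1977) use a dominant-diagonal condition on the reduced form. Mitra (2005) characterizes the turnpike property when there is one capital good. Our condition differs from these in that it involves neither the discount factor nor a reduced form. It also applies with markups, where there is no planner's problem to study.

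On the other side, Benhabib and Nishimura (1979) found optimal cycles in multisector models. Benhabib and Rustichini (1990) and Nishimura and Yano (1995) showed that cycles and chaos are compatible with arbitrarily little discounting. Whether such fluctuations can occur at plausible parameter values is a central question of the survey by Boldrin and Woodford (1990). We answer it for production networks in terms of elasticities and the labor share. The closest positive results are the closed-form solutions of Long and Plosser (1983) and Benhabib and Rustichini (1994), in which a single elasticity governs both production and preferences. They correspond to $a=b$, where our threshold vanishes.

Lead times that differ across inputs appear in Schaal and Taschereau-Dumouchel (2025) and Veetil (2026). We follow the latter in attaching a lead time to each purchase and in obtaining stationary prices from a contraction of log unit costs. The reduction to dated labor is that of Sraffa (1960). The expression of the labor share as an average of inverse markups along supply chains is from Baqaee and Farhi (2020), and we add interest to it. Summing a firm-level inequality over time is the value-loss method of Radner (1961). Our firm-level inequality is a multiplicative counterpart of a standard inequality for gradients of smooth, strongly convex functions (Nesterov, 2004, Theorem 2.1.12).

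### 1.2 Organization of the paper

Section 2 sets out the model. Section 3 derives the inequality for a single firm, and Section 4 carries it along the supply chain. Section 5 states the turnpike theorem and shows that it is sharp. Section 6 concludes. Appendix A contains the proofs and Appendix B four supporting lemmas.

## 2 The Model

### 2.1 Economic environment

There are goods $N=\{1,\dots,n\}$, each made by one sector, and labor, which has index $0$. Sector $i$ has a nonempty set of suppliers $\mathcal S_i\subseteq N\cup\{0\}$. Its purchase from $j$ has an integer lead time $k_{ji}\ge0$, with $k_{0i}=0$. The quantity $x_{ji,t}$ that it uses at date $t$ comes out of the supply of $j$ at date $t-k_{ji}$. For $0\le t<k_{ji}$ this input is *inherited*. The inherited quantities are given and positive, and we call them the *history*. The household consumes good 1. Every sector uses labor, directly or through its suppliers, and every good enters good 1, directly or through its customers.

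The technology of sector $i$ is given by a unit cost function $C_i$. It is positive, twice continuously differentiable and homogeneous of degree one, with positive first derivatives. The production function is $F_i(x)=\inf_{\pi\gg0}\pi\cdot x/C_i(\pi)$. The cost shares at input prices $\pi$ are $y_{ji}=\pi_j\partial_jC_i/C_i$.

**Definition 1 (Elasticity of substitution).** For a vector $v$ of proportional price changes that are not all equal, the elasticity of substitution of sector $i$ in the direction $v$ is

$$\sigma_i(\pi,v):=-\frac{\sum_{j,l}\pi_j\pi_l\,\partial_{jl}C_i(\pi)\,v_jv_l}{C_i(\pi)\operatorname{Var}_y(v)},$$

where the variance is taken under the cost shares of sector $i$.

This is the directional shadow elasticity of Frenger (1985). It is a weighted average of the Allen–Uzawa elasticities between distinct inputs, and for a CES function it is the usual constant. A nested technology can be entered as several sectors linked with zero lead times. So can a homothetic consumption basket, which may include leisure.

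The household has one unit of labor at each date. It maximizes $\sum_{t\ge0}\delta^tu(c_t)$, with $\delta\in(0,1)$ and $u'(c)=c^{-1/\varepsilon}$.

**Assumption 1 (Bounded substitution).** For constants $0<a<b$, we have $a\le\sigma_i(\pi,v)\le b$ for every sector, price vector and direction. The intertemporal elasticity satisfies $a\le\varepsilon\le b$ and $\varepsilon\le1$.

We maintain Assumption 1 throughout. It implies $a\le1$ and the concavity of each $C_i$. It places no restriction on a sector with a single input.

### 2.2 Equilibrium and the stationary state

Prices $p_{j,t}$ are in units of current utility, and $w_t:=p_{0,t}$ is the wage. The cost of an input at the date of its use includes interest, so it is $\pi_{ji,t}=\delta^{-k_{ji}}p_{j,t-k_{ji}}$. For an inherited input, $\pi_{ji,t}$ is a shadow price. Sector $i$ charges a constant markup $\mu_i\ge1$, and profits go to the household. We write $\pi_{i,t}=(\pi_{ji,t})_{j\in\mathcal S_i}$, and $z_{ji,t}:=\partial_jC_i(\pi_{i,t})$ for the input coefficients.

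**Definition 2 (Equilibrium).** An equilibrium consists of positive prices and quantities, consistent with the history, such that for all $t\ge0$

$$p_{i,t}=\mu_iC_i(\pi_{i,t}),\qquad x_{ji,t}=z_{ji,t}\,q_{i,t},\qquad c_t=p_{1,t}^{-\varepsilon},\tag{1}$$

$$q_{j,t}=\sum_{i:\,j\in\mathcal S_i}x_{ji,t+k_{ji}}+\mathbf 1_{\{j=1\}}c_t\qquad(j\in N\cup\{0\},\ \ q_{0,t}=1),\tag{2}$$

and the present value of sales, $\sum_t\delta^t\sum_{j=0}^np_{j,t}q_{j,t}$, is finite. It is *stationary* if all prices and quantities are constant and $\pi_{ji}=\delta^{-k_{ji}}p_j$.

A star marks stationary values. The *labor share* is

$$\beta_t:=\frac{w_t}{p_{1,t}c_t}.$$

Our convergence theorem requires only that a stationary equilibrium exist. The following condition guarantees this.

> **(F)** Every cycle of the supplier network contains a sector in which labor's cost share is bounded away from zero over all prices.

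**Proposition 1 (Existence).** There is at most one stationary equilibrium, and under (F) there is one. If (F) holds and all markups equal one, then an equilibrium exists from every history, and the allocation of any equilibrium is the unique optimal path.

Proof in Appendix A.1.

## 3 Substitution within Firms

We compare a price and a quantity with their reference values through the price ratio $r$ and the quantity ratio $\xi$. Put

$$G_\sigma(r):=\int_1^rs^{-\sigma}\,ds,\qquad \lambda:=\frac{b-1}{b-a},\qquad \nu:=\frac{1-a}{b-a},$$

so that $\lambda+\nu=1$, $a\lambda+b\nu=1$ and $\nu\ge0$.

**Definition 3 (Divergence).** The divergence of $(r,\xi)$ from the reference point $(1,1)$ is

$$D(r,\xi):=\frac{G_\nu(\xi r^a)\,G_\lambda(\xi r^b)}{b-a}.$$

Draw the demand curves of constant elasticities $a$ and $b$ through each of the two points. The divergence is the signed area that the four curves enclose. It is negative exactly when $\xi$ lies strictly between $r^{-a}$ and $r^{-b}$. In particular the household's consumption, for which $\xi=r^{-\varepsilon}$, has a nonpositive divergence.

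**Proposition 2 (Divergence within a firm).** Let a sector with unit cost $C$ produce $q$ at input prices $\pi$, and $q^*$ at input prices $\pi^*$, minimizing cost in both cases. Let $r_j$ and $\xi_j$ be the price and quantity ratios of input $j$, and let $y_j^*$ be its cost share at $\pi^*$. Then

$$\sum_jy_j^*\,D(r_j,\xi_j)\le D\Big(\frac{C(\pi)}{C(\pi^*)},\frac q{q^*}\Big).$$

Proof in Appendix A.2.

Put plainly, a demand response that lies within the band $[a,b]$ at a firm's output also lies within it, on average, at the firm's inputs. This holds for price changes of any size.

An individual input can have a negative divergence, and we need to know how negative. Define

$$H(r):=-\min_{\xi>0}D(r,\xi)\ge0,\qquad g(r,\xi):=D(r,\xi)+H(r)\ge0 .$$

**Lemma 1 (Depth of the divergence).** For every $r>0$,

$$H(r)\le\kappa\,\max\{1,r^{-a}\}\,g(r,1).$$

Proof in Appendix A.2.

The origin of $\kappa$ can be seen near the reference point. There $(b-a)D$ is approximately $(\log\xi+a\log r)(\log\xi+b\log r)$. This product equals $ab(\log r)^2$ at $\xi=1$, and its minimum is $-\frac14(b-a)^2(\log r)^2$. Hence $H(r)/g(r,1)\to\kappa$ as $r\to1$. The lemma says that this ratio is no larger after a price rise, and that it grows slowly after a price fall.

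## 4 Dated Labor along the Supply Chain

Fix an equilibrium and the stationary equilibrium, and write $r_t:=w_t/w^*$ and $r_{i,t}:=p_{i,t}/p_i^*$.

A *chain* $\gamma$ starts at a sector and a date. It moves from $(i,t)$ to $(j,t-k_{ji})$ for some $j\in\mathcal S_i$, and so on. It is *complete*, and goes no further, when it reaches labor or an inherited input. We attach four numbers to a chain:

- $z(\gamma)$ is the product of the input coefficients on its links, and $z^*(\gamma)$ is the stationary product.
- $P(\gamma)$ is the product of the stationary cost shares on its links.
- $r(\gamma)$ is the ratio of the price of its last input to the stationary price.
- $\xi(\gamma):=c_tz(\gamma)/(c^*z^*(\gamma))$, for a chain that starts at $(1,t)$, is the quantity ratio of the flow along it.

Under $P$, a chain is a random walk that moves from a sector to one of its suppliers and is absorbed at labor. Let $L$ be the sum of the lead times on such a walk from sector 1 to labor. It has a geometric tail, so $\Pi(\vartheta):=\mathbb E\,\vartheta^L$ is finite for $\vartheta>1$ near one, and tends to one as $\vartheta\downarrow1$.

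Let $\Gamma^s$ be the set of complete chains that start from consumption at some date $t\ge s$ and end in labor at date $s$. Only a fraction of the cost that such a chain represents is paid out as wages. That fraction is

$$\omega(\gamma):=\frac{\delta^{t-s}}{\text{product of the markups of the sectors on }\gamma}\le\delta^{t-s}.$$

Indeed (1) gives $w^*z^*(\gamma)=p_1^*P(\gamma)\omega(\gamma)$. All labor ultimately serves consumption (Lemma B.3), so that $\sum_{\Gamma^s}c_tz(\gamma)=\sum_{\Gamma^s}c^*z^*(\gamma)=1$. The chains of $\Gamma^s$ also correspond one to one to the walks from sector 1 to labor. Therefore

$$\sum_{\gamma\in\Gamma^s}P(\gamma)=1,\qquad \sum_{\gamma\in\Gamma^s}P(\gamma)\omega(\gamma)=\sum_{\gamma\in\Gamma^s}P(\gamma)\omega(\gamma)\xi(\gamma)=\beta^*.\tag{3}$$

These identities allow us to add up the inequalities of Proposition 2 over sectors and dates. For a horizon $T$, let $\theta_t:=\vartheta^t$ for $t\le T$ and $\theta_t:=\vartheta^T\delta^{t-T}$ for $t>T$.

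**Proposition 3 (Accounting for the divergence).** Suppose that $\inf_tr_t>0$. Fix $\vartheta>1$ with $\Pi(\vartheta)<\infty$, fix $h\ge1$, and put $\tilde r_s:=h^{-1/\varepsilon}r_s$. There is a constant $M$ such that, for every horizon $T$,

$$\sum_{s\ge0}\theta_s\big[\beta^*g(\tilde r_s,h)-\Pi(\vartheta)H(\tilde r_s)\big]\le M.$$

Proof in Appendix A.3.

The principal case is $h=1$. The first term is then the resistance described in the introduction, which carries the weight $\beta^*$ of the wage bill. The second is the echo, which carries the full weight of cost. The network and the discount factor enter the comparison only through $\beta^*$ and through $\Pi(\vartheta)$, which can be made as close to one as we wish.

## 5 The Turnpike

### 5.1 Convergence at every discount factor

**Theorem 1 (Global turnpike).** Suppose that Assumption 1 holds and that a stationary equilibrium exists. In every equilibrium with

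$$\liminf_{t\to\infty}\beta_t>\kappa=\Big(\frac{b-a}{b+a}\Big)^2,$$

all prices and quantities converge to their stationary values at a geometric rate.

Proof in Appendix A.4.

An economy can thus fluctuate forever only if, again and again, interest and profit absorb nearly the fraction $1-\kappa$ of consumption spending, or more. The threshold depends only on the ratio of the largest elasticity to the smallest.

| $b/a$ | 2 | 3 | 5 | 10 | 20 |
|---|---|---|---|---|---|
| $\kappa$ | 0.11 | 0.25 | 0.44 | 0.67 | 0.82 |

The hypothesis concerns the path, but it can be guaranteed by the technology.

**Corollary 1.1 (A condition on primitives).** Suppose that Assumption 1 and (F) hold, and that labor's cost share in sector 1 is at least $\beta$ at all prices. If $\beta/\mu_1>\kappa$, then every equilibrium converges geometrically. In particular, if there are no markups and $\beta>\kappa$, the optimal path converges from every history, for every discount factor, network and profile of lead times.

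Proof in Appendix A.4.

Without markups, the same proof applies when sector 1 merely bundles, with zero lead times, goods whose own labor shares are at least $\beta$. This covers the economy of Long and Plosser, and shows that it keeps its stability when its technologies are replaced by any others that respect the labor-share floor and the band.

### 5.2 Optimal cycles below the threshold

**Theorem 2 (Sharpness).** Let $0<a\le1\le b$ with $a<b$, let $0<\beta<\kappa$, and let $\delta\in(0,1)$. There is an economy with three goods and no markups that satisfies Assumption 1 and (F) and has the following properties.

1. Labor's cost share exceeds $\beta$ in every sector at all prices. Hence $\beta_t>\beta$ at all dates.
2. From some history the optimal path is a cycle of period two, along which consumption fluctuates.

Proof in Appendix A.5.

The economy is that of the cabinetmaker, with one even and one odd lead time. Together with Corollary 1.1, the theorem shows that $\kappa$ is the exact threshold at each discount factor separately. When $a=1$, the household in the example has logarithmic utility and all elasticities are at least one. Those two features therefore do not ensure convergence.

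## 6 Conclusion

Turnpike theory has traditionally asked how patient a household must be for its economy to settle down. In a production network, the period can be short or long and the chains of production deep or shallow, so the discount factor alone says little. What matters is how much of the cost of consumption goes to interest and profit, and how unequal the possibilities of substitution are. We have found the exact boundary between these two forces, and it is the same for efficient economies as for economies with constant markups.

Some cases remain outside our results. We have not treated joint production, several primary factors, an intertemporal elasticity above one, or a labor share exactly at the threshold. Our example requires a band that contains one, and it uses a technology that is not CES. The best constant for networks made only of CES functions may be smaller than $\kappa$.

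## Appendix A: Mathematical Appendix

One fact is used repeatedly. A chain that starts at date $t$ visits only finitely many sector–date pairs, and from each of them it can be completed. So when its links are drawn according to positive cost shares, stationary or not, the probability that it is still incomplete after $m$ links tends to zero. This allows us to iterate a one-sector inequality down to the complete chains.

### A.1 Proofs of Section 2: The Model

**Proof of Proposition 1.** We begin with the stationary equilibrium. Take two solutions of the stationary pricing equations with wage one, and suppose that the largest ratio between their prices exceeds one. By homogeneity and strict monotonicity, every supplier of a sector that attains this ratio attains it too. Following suppliers to labor gives a contradiction. By symmetry, relative prices and input coefficients are unique.

The matrix $Z=(z^*_{ji})_{j,i\in N}$ has spectral radius below one, because $p_j^*z_{ji}^*/p_i^*\le y^*_{ji}$ and the walk on suppliers is absorbed at labor. Hence (2) determines positive outputs in proportion to $c^*$. The labor market then determines $c^*$, and $c^*=(p_1^*)^{-\varepsilon}$ determines the level of prices.

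Under (F), let $\beta_0>0$ be a lower bound for the labor shares in that condition. Any $n+1$ successive sectors on a chain contain a cycle. So, at any prices, a chain fails to be complete after $n$ links with probability at most $1-\beta_0$. The Jacobian of the pricing map in logarithms consists of the cost shares. Its $n$-th iterate is therefore a contraction in the maximum norm, and stationary prices exist.

Now let all markups equal one. Index by $\iota$ the primary inputs, namely labor at each date and the inherited inputs. Let $e_\iota$ be their endowments and $v_\iota$ their present-value prices. For $v\gg0$, the same contraction determines all prices up to any date. Let $\phi_t(v)$ be the resulting price $p_{1,t}$. It depends on finitely many coordinates. It is nondecreasing, concave and homogeneous of degree one, since iteration preserves these properties. It is differentiable by the implicit function theorem. Extend it to $v\ge0$ as the infimum of its tangent planes, which is upper semicontinuous. Define

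$$J(v):=v\cdot e-\sum_t\delta^tG_\varepsilon(\phi_t(v)),$$

with $J=+\infty$ if $v\cdot e=\infty$.

We claim that $J$ has a minimizer. Let $v^*$ be the stationary prices and put $\underline x_t:=\underline c\,\delta^t\nabla\phi_t(v^*)$. By Lemma B.3, $\sum_t\underline x_t$ is $\underline c/c^*$ times the stationary endowment, so it is at most $e/2$ for small $\underline c>0$. Write

$$J(v)=v\cdot\Big(e-\sum_t\underline x_t\Big)+\sum_t\big[v\cdot\underline x_t-\delta^tG_\varepsilon(\phi_t(v))\big].$$

Each bracket is lower semicontinuous. It is bounded below by a constant times $\delta^t$, because $v\cdot\underline x_t\ge\underline c\,\delta^t\phi_t(v)$. So $J$ is lower semicontinuous in the product topology, and its sublevel sets are compact. Since $J(v^*)<\infty$, a minimizer $v$ exists.

The minimizer is positive. Otherwise, raise each of its zero coordinates to $\tau v^*_\iota$, and let $f(\tau)$ be the resulting value of $\phi_t$, for a date $t$ whose consumption uses one of those inputs. The function $f$ is concave and strictly increasing. Minimality gives $G_\varepsilon(f(\tau))-G_\varepsilon(f(0))=O(\tau)$, which forces $f(0)>0$ and $0<f'(0+)<\infty$. Lemma B.1, iterated along chains, gives

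$$G_a\Big(\frac{f(2\tau)}{f(\tau)}\Big)\le\frac{\tau f'(\tau)}{f(\tau)}\,G_a(2).$$

Dividing by $\tau$ and letting $\tau\downarrow0$ yields $1\le G_a(2)$, which is false.

Changing one coordinate of $v$ by at most half changes every $\phi_t$ by at most a factor of two. So $J$ is finite near $v$ in that coordinate, and its series of concave functions can be differentiated term by term. With $c_t:=\phi_t(v)^{-\varepsilon}$, we obtain $\sum_t\delta^tc_t\,\partial_\iota\phi_t(v)=e_\iota$.

Define $q_{j,s}$ as the sum of $c_tz(\gamma)$ over all chains from consumption to $(j,s)$. The goods markets clear by construction, and the first-order condition says that the primary inputs are exactly used. By Euler's theorem $\sum_t\delta^tp_{1,t}c_t=v\cdot e$. A chain visits at most $n/\beta_0$ sectors in expectation, so the present value of sales is finite. We have an equilibrium.

Finally take any equilibrium and any feasible path, marked with tildes. The definition of $F_i$ gives $p_{i,t}\tilde q_{i,t}\le\pi_{i,t}\cdot\tilde x_{i,t}$. Discount and sum these inequalities and the resource constraints up to a date, drop the value of the goods then in transit, and let the date grow. The result is $\sum_t\delta^tp_{1,t}\tilde c_t\le v\cdot e$, with equality on the equilibrium path. The same bound at stationary prices shows that no feasible path has utility $+\infty$, and a scaled-down stationary path has finite utility. Since $p_{1,t}=u'(c_t)$, concavity shows that the equilibrium is optimal.

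Any other optimal path has the same consumption, by strict concavity. It therefore has no slack in any of the inequalities, so it has the same input coefficients and satisfies (2). Iterating (2) and using Lemma B.3 gives $\tilde q\ge q$. A strict inequality would pass from buyer to supplier until it exceeded the endowment of a primary input. Hence $\tilde q=q$. ∎

### A.2 Proofs of Section 3: Substitution within Firms

**Proof of Proposition 2.** Put $r=C(\pi)/C(\pi^*)$ and $\xi=q/q^*$, and let $y_j$ be the cost shares at $\pi$. Then $y_j^*r_j\xi_j=r\xi y_j$. Take any numbers $u_j>0$, and let $u:=C\big((u_j\pi_j^*)_j\big)/C(\pi^*)$. Lemma B.1, applied at $\pi^*$ and at $\pi$, gives

$$\sum_jy_j^*G_b(u_j)\le G_b(u),\qquad \sum_jy_j^*G_a(u_j)\ge G_a(u),$$

$$\sum_jy_jG_b(u_j/r_j)\le G_b(u/r),\qquad \sum_jy_jG_a(u_j/r_j)\ge G_a(u/r).$$

Consequently

$$\sum_jy_j^*\big[r_j\xi_jG_b(u_j/r_j)-G_a(u_j)\big]\le r\xi G_b(u/r)-G_a(u),$$

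$$\sum_jy_j^*\big[G_b(u_j)-r_j\xi_jG_a(u_j/r_j)\big]\le G_b(u)-r\xi G_a(u/r).$$

In each line, bound the right side by its maximum over $u$, and then maximize the left side over the $u_j$. Add the two lines and apply Lemma B.2. ∎

**Proof of Lemma 1.** Since $H(1)=0$, assume that $\ell:=\log r\ne0$. Put

$$\alpha:=\log\xi+a\ell,\qquad\alpha':=\log\xi+b\ell,\qquad S(x):=\frac{\sinh(x/2)}{x/2},\quad S(0):=1.$$

Since $\lambda\alpha+\nu\alpha'=\log(r\xi)$, we have

$$(b-a)D(r,\xi)=\sqrt{r\xi}\;\alpha\alpha'\,S(\lambda\alpha)S(\nu\alpha').$$

Choose $\xi$ to minimize $D(r,\cdot)$. Then $\alpha$ and $\alpha'$ have opposite signs, and $|\alpha|+|\alpha'|=\Delta:=(b-a)|\ell|$.

The function $S$ is even, at least one and increasing on $[0,\infty)$. Also $\log S$ is convex and vanishes at zero, so it is superadditive on $[0,\infty)$. We claim that

$$S(\lambda\alpha)S(\nu\alpha')\le S(\alpha)S(\nu b\ell).$$

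If $\lambda\ge0$, this follows from $\lambda\le1$ and $|\alpha'|\le b|\ell|$. If $\lambda<0$, then $|\lambda|<\nu$, and the left side is at most $S(\nu\Delta)\le S(\nu b\ell)$.

Now $(b-a)D(r,1)\ge\sqrt r\,ab\ell^2S(\nu b\ell)$ and $\sqrt\xi\,|\alpha|S(\alpha)=r^{-a/2}|e^\alpha-1|$. Therefore

$$R:=\frac{H(r)}{D(r,1)}\le\frac{r^{-a/2}\,|e^\alpha-1|\,|\alpha'|}{ab\,\ell^2}.\tag{4}$$

We must show that $R/(1+R)\le\kappa\max\{1,r^{-a}\}$.

If $r>1$, then $\alpha<0$ and $|e^\alpha-1|\le|\alpha|$. So $R\le\Delta^2/(4ab\ell^2)=\kappa/(1-\kappa)$, as required.

If $r<1$, then $0<\alpha<\Delta$. Put $x:=a|\ell|$, so that $ab\ell^2=x(x+\Delta)$ and $\kappa=\Delta^2/(2x+\Delta)^2$. There is nothing to prove if $\kappa e^x\ge1$. Otherwise we need $R\,(e^{-x}/\kappa-1)\le1$. By (4) it suffices to show that

$$(e^\alpha-1)(\Delta-\alpha)\,B\le\Delta^2,\qquad B:=\frac{e^{-x/2}(2x+\Delta)^2-e^{x/2}\Delta^2}{x(x+\Delta)}>0.\tag{5}$$

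We have

$$B=4e^{-x/2}-\frac{\Delta^2S(x)}{x+\Delta}\le\frac8{2+x}-\frac{\Delta^2}{x+\Delta}.$$

If $\Delta\ge4$, the last fraction is at least $16/(x+4)\ge8/(2+x)$, which contradicts $B>0$. Hence $\Delta<4$, and

$$B\le4-\Delta-x\Big(\frac4{2+x}-\frac\Delta{x+\Delta}\Big)\le4-\Delta .$$

Next, $e^\alpha-1\le16\alpha/(4-\alpha)^2$ for $0<\alpha<4$. Indeed the coefficients of $\alpha^m$ on the two sides are $1/m!$ and $m4^{1-m}$, and $4^{m-1}\le m\cdot m!$ for all $m\ge1$. Finally, the inequality between arithmetic and geometric means gives

$$16\alpha(\Delta-\alpha)(4-\Delta)\le\big[4(\Delta-\alpha)+\alpha(4-\Delta)\big]^2=\Delta^2(4-\alpha)^2 .$$

These three bounds prove (5). ∎

### A.3 Proofs of Section 4: Dated Labor along the Supply Chain

**Proof of Proposition 3.** As the reference point, take the stationary prices multiplied by $h^{1/\varepsilon}$ and the stationary quantities divided by $h$. This point still minimizes cost and lies on the household's demand curve. The ratios become $\tilde r(\gamma)=h^{-1/\varepsilon}r(\gamma)$ and $h\xi(\gamma)$.

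Markups are constant, so the price ratio of a good equals the ratio of its unit costs. We may therefore apply Proposition 2 to the flow along each incomplete chain from $(1,t)$, and repeat. The divergence on any chain is at least $-H(\tilde r(\gamma))$, which takes finitely many values. The total probability of the incomplete chains tends to zero. In the limit,

$$\sum_{\gamma\text{ complete from }(1,t)}P(\gamma)\,D\big(\tilde r(\gamma),h\xi(\gamma)\big)\le D\big(h^{-1/\varepsilon}r_{1,t},\,hc_t/c^*\big)\le0.\tag{6}$$

Multiply (6) by $\theta_t$ and sum over $t$. Note that

$$\delta^{t-s}\theta_s\le\theta_t\le\vartheta^{t-s}\theta_s\qquad(t\ge s).\tag{7}$$

Let $H_0$ be the largest value of $H(\tilde r)$ over the finitely many inherited inputs, or zero if there are none. The chains that end in these inputs contribute at least

$$-M:=-H_0\sum_t\vartheta^t\Pr(L>t),$$

which is finite and independent of $T$.

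The negative parts of the remaining terms sum to at most $\Pi(\vartheta)\sum_s\theta_sH(\tilde r_s)$. This is finite. For $\theta_s=O(\delta^s)$ at fixed $T$, the series $\sum_s\delta^sr_s$ converges, and $H(\tilde r_s)=O(1+r_s)$ by Lemma B.2 and $\inf_sr_s>0$. We may therefore regroup the terms by the date $s$ of the labor.

Write $D=g-H$, and use (7) and $\omega(\gamma)\le\delta^{t-s}$. The chains in $\Gamma^s$ contribute at least

$$\theta_s\sum_{\gamma\in\Gamma^s}P(\gamma)\omega(\gamma)\,g\big(\tilde r_s,h\xi(\gamma)\big)-\theta_s\Pi(\vartheta)H(\tilde r_s).$$

The function $g(r,\cdot)$ is convex by Lemma B.2. By (3) and Jensen's inequality, the sum in this expression is at least $\beta^*g(\tilde r_s,h)$. Summing over $s$ proves the claim. ∎

### A.4 Proofs of Section 5.1: Convergence at every discount factor

**Proof of Theorem 1.** Choose $\beta$ with $\kappa<\beta<\liminf_t\beta_t$. If $\beta^*>\kappa$, choose it also below $\beta^*$. By Lemma B.4, $\inf_tr_t>0$, and there is a date $s_0$ with

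$$\beta^*r_s^\varepsilon\ge\beta\qquad(s\ge s_0).\tag{8}$$

Fix $\vartheta>1$ so close to one that $\eta:=1-\Pi(\vartheta)\kappa/\beta$ is positive. Put $h:=\max\{1,\beta/\beta^*\}$. We claim that

$$H(\tilde r_s)\le\frac\kappa\beta\,\beta^*g(\tilde r_s,h)\qquad(s\ge s_0).\tag{9}$$

Suppose first that $\beta^*>\kappa$, so that $h=1$. Since $a\le\varepsilon$, inequality (8) gives $\max\{1,r_s^{-a}\}\le\beta^*/\beta$. Then (9) follows from Lemma 1.

Suppose next that $\beta^*\le\kappa$, so that $h=\beta/\beta^*>1$. Then (8) says that $\tilde r_s\ge1$. For $r\ge1$, the convex function $g(r,\cdot)$ vanishes at some $\xi_0\in(0,1]$. Hence

$$g(r,1)\le\frac{1-\xi_0}{h-\xi_0}\,g(r,h)\le\frac{g(r,h)}h,$$

and (9) again follows from Lemma 1.

By (9), each term of Proposition 3 with $s\ge s_0$ is at least $\eta\beta^*\theta_sg(\tilde r_s,h)\ge0$. The earlier terms do not depend on $T$ once $T\ge s_0$. Letting $T\to\infty$ gives

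$$\sum_{s\ge s_0}\vartheta^sg(\tilde r_s,h)<\infty.\tag{10}$$

If $h>1$, then $g(\tilde r_s,h)\ge D(\tilde r_s,h)\ge D(1,h)>0$, which contradicts (10). So $h=1$, and (10) gives $D(r_s,1)=O(\vartheta^{-s})$. The function $D(r,1)$ increases as $r$ moves away from one, and near one it is asymptotic to $ab(\log r)^2/(b-a)$. Therefore $\log r_s=O(\vartheta^{-s/2})$.

It remains to pass from wages to the other variables. Iterating Lemma B.1 over the complete chains from $(i,t)$ gives

$$G_b(r_{i,t})\ge\sum_\gamma P(\gamma)G_b(r(\gamma)),\qquad G_a(r_{i,t})\le\sum_\gamma P(\gamma)G_a(r(\gamma)).\tag{11}$$

The ratios $r(\gamma)$ are bounded above and away from zero. The chains that end before date $t/2$ have geometrically small probability. So all prices converge geometrically, and with them $c_t$ and the input coefficients.

Thus there is a geometrically decreasing sequence $\epsilon_s$ such that, from date $s$ on, consumption and every coefficient lie within a factor $1+\epsilon_s$ of their stationary values. By Lemma B.3, $q_{j,s}$ lies between the $j$-th entries of

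$$c^*\sum_{m\ge0}(1+\epsilon_s)^{-(m+1)}Z^m\mathbf e_1\qquad\text{and}\qquad c^*\sum_{m\ge0}(1+\epsilon_s)^{m+1}Z^m\mathbf e_1,$$

where $\mathbf e_1$ is the first unit vector. The matrix $Z$ has spectral radius below one, so both bounds equal $q_j^*+O(\epsilon_s)$. The inputs converge by (1). ∎

**Proof of Corollary 1.1.** The wage bill of the economy is at least that of sector 1. The latter is at least $\beta p_{1,t}q_{1,t}/\mu_1$, and $q_{1,t}\ge c_t$. So $\beta_t\ge\beta/\mu_1$. Apply Proposition 1 and Theorem 1. ∎

### A.5 Proofs of Section 5.2: Optimal cycles below the threshold

**Proof of Theorem 2.** Choose $a'\in[a,1]$ and $b'\in[1,b]$, with $a'>a$ unless $a=1$ and $b'<b$ unless $b=1$, and choose $m$ with

$$\sqrt\beta<m<\frac{b'-a'}{b'+a'} .$$

Set $\varepsilon:=a'$. Goods 2 and 3 are made one for one from labor. Sector 1 uses labor, good 2 with an even lead time $k_2$, and good 3 with an odd lead time $k_3$. The network has no cycles, so (F) holds.

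We first construct the technology of sector 1. On its three inputs $(0,2,3)$ take the probabilities and vectors

$$P=\Big(m^2,\ \frac{(1-m)(1+2m)}2,\ \frac{1-m}2\Big),\qquad V=(1,0,0),\qquad W=(1,1,-1).$$

Under $P$, the vector $W$ has mean $m$. The variances of $V$ and $W$ are $m^2(1-m^2)$ and $1-m^2$, and their correlation is $\varrho=m/(1+m)$. Let $\hat V$ and $\hat W$ be their standardizations, and define the linear forms

$$L_\pm(x):=\frac{\operatorname{Cov}_P(\hat V\pm\hat W,\,x)}{\sqrt{2(1\pm\varrho)}} .$$

Then $\operatorname{Var}_P(x)=L_+(x)^2+L_-(x)^2$, and

$$L_+(V)L_+(W)=\frac{m(1-m)(1+2m)}2,\qquad L_-(V)L_-(W)=-\frac{m(1-m)}2 .\tag{12}$$

For small $\eta>0$ put

$$\Phi(x):=P\cdot x+\eta^2\Big[(1-a')\log\cosh\frac{L_+(x)}\eta+(1-b')\log\cosh\frac{L_-(x)}\eta\Big],$$

$$C_1(\pi):=\exp\Phi\big(\log\pi_0,\ \log(\delta^{k_2}\pi_2),\ \log(\delta^{k_3}\pi_3)\big).$$

The forms $L_\pm$ vanish on constants, so $C_1$ is homogeneous of degree one. Its cost shares are $y=\nabla\Phi=P+O(\eta)$, uniformly in prices. For small $\eta$ they are positive, and labor's share exceeds $\beta$.

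The elasticity is $\sigma_1=1-\nabla^2\Phi(v,v)/\operatorname{Var}_y(v)$. Since $0<(\log\cosh)''\le1$,

$$(1-b')\operatorname{Var}_P(v)\le\nabla^2\Phi(v,v)\le(1-a')\operatorname{Var}_P(v).$$

Also $\operatorname{Var}_y(v)=(1+O(\eta))\operatorname{Var}_P(v)$ uniformly. By the choice of $a'$ and $b'$, Assumption 1 holds for small $\eta$.

We now look for wages of the form $\log w_t=\bar w+(-1)^ts$. The argument of $\Phi$ is then $\bar w\mathbf 1+sW$ at even dates and $\bar w\mathbf 1-sW$ at odd dates. Spending on consumption is $p_{1,t}^{1-\varepsilon}$. The demand for labor is therefore $e^{-\varepsilon\bar w}\Lambda(s)$ at even dates and $e^{-\varepsilon\bar w}\Lambda(-s)$ at odd dates, where

$$\Lambda(s):=e^{-s}\Big[e^{(1-\varepsilon)\Phi(sW)}\big(y_0(sW)+\delta^{k_2}y_2(sW)\big)+\delta^{k_3}e^{(1-\varepsilon)\Phi(-sW)}y_3(-sW)\Big].$$

It suffices to find $s>0$ with $\Lambda(s)=\Lambda(-s)$, since $\bar w$ can then be chosen to clear the labor market at all dates.

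Let $\Lambda_0(s):=e^{-s+(1-\varepsilon)\Phi(sW)}y_0(sW)$ be the first term of $\Lambda$. By (12),

$$\begin{aligned}\Lambda_0'(0)&=-m^2+(1-a')m^3+(1-a')\frac{m(1-m)(1+2m)}2+(b'-1)\frac{m(1-m)}2\\&=\frac m2\big[(b'-a')-m(a'+b')\big]>0 .\end{aligned}$$

As $\eta\downarrow0$, we have $\Lambda_0(\pm1)\to m^2e^{\mp(1-(1-\varepsilon)m)}$. Fix $\eta$ so small that $\Lambda_0(1)<\Lambda_0(-1)$ as well. The function $\Phi$ does not depend on the lead times. So for large $k_2$ and $k_3$ we have both $\Lambda'(0)>0$ and $\Lambda(1)<\Lambda(-1)$. The difference $\Lambda(s)-\Lambda(-s)$ is positive for small $s>0$ and negative at $s=1$. It has a zero $s\in(0,1)$.

Take as the history the inputs that this periodic path requires, with shadow prices obtained by extending the wages to negative dates. The path is an equilibrium, and by Proposition 1 it is the optimal path. Since $\log\cosh$ is even, $\Phi(sW)-\Phi(-sW)=2ms$. Log consumption therefore differs by $2\varepsilon ms>0$ between odd and even dates. ∎

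## Appendix B: Supporting Lemmas

The first lemma places a true cost index between two CES indices of the kind studied by Lloyd (1975).

**Lemma B.1 (Bounds on the cost index).** Let $C$ be the unit cost of a sector and $y_j$ its cost shares at $\pi$. For all $\pi'\gg0$,

$$G_a\Big(\frac{C(\pi')}{C(\pi)}\Big)\le\sum_jy_jG_a\Big(\frac{\pi_j'}{\pi_j}\Big),\qquad G_b\Big(\frac{C(\pi')}{C(\pi)}\Big)\ge\sum_jy_jG_b\Big(\frac{\pi_j'}{\pi_j}\Big).$$

**Proof.** For $\sigma\in\{a,b\}$, join $\pi$ to $\pi'$ by the curve on which $G_\sigma(\pi_j(\tau)/\pi_j)=\tau G_\sigma(\pi_j'/\pi_j)$. Its logarithmic velocity $v$ satisfies $\dot v_j=-(1-\sigma)v_j^2$. Put $r(\tau)=C(\pi(\tau))/C(\pi)$ and $f(\tau)=G_\sigma(r(\tau))$. With moments taken under the cost shares at $\pi(\tau)$, we have

$$\dot f=r^{1-\sigma}\,\mathbb E v,\qquad\sum_j\dot y_jv_j=\big(1-\sigma_i(\pi(\tau),v)\big)\operatorname{Var}(v).$$

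Hence

$$\ddot f=r^{1-\sigma}\big[\sigma-\sigma_i(\pi(\tau),v)\big]\operatorname{Var}(v),$$

which is read as zero when $v$ is constant. So $f$ is concave for $\sigma=a$ and convex for $\sigma=b$. Compare $f(1)$ with $f(0)+\dot f(0)=\sum_jy_jG_\sigma(\pi_j'/\pi_j)$. ∎

**Lemma B.2 (Variational form of the divergence).** For all $r,\xi>0$,

$$D(r,\xi)=\max_{u>0}\big[r\xi G_b(u/r)-G_a(u)\big]+\max_{u>0}\big[G_b(u)-r\xi G_a(u/r)\big].$$

Consequently $D$ is convex in $\xi$, and $H(r)\le G_a(r)-G_b(r)$. This bound is continuous in $r$ and is at most $r$ for $r\ge1$.

**Proof.** Put $A=\xi r^a$ and $B=\xi r^b$, so that $A^\lambda B^\nu=r\xi$. The derivatives of the two brackets are $Bu^{-b}-u^{-a}$ and $u^{-b}-Au^{-a}$. Each changes sign once, from positive to negative, at $u=B^{1/(b-a)}$ and $u=A^{-1/(b-a)}$ respectively. If $a,b\ne1$, the two maxima are

$$\frac{B^\nu-r\xi}{1-b}-\frac{B^\nu-1}{1-a}\qquad\text{and}\qquad\frac{A^\lambda-1}{1-b}-\frac{A^\lambda-r\xi}{1-a}.$$

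Their sum is $(A^\lambda-1)(B^\nu-1)/\big(\lambda\nu(b-a)\big)=D(r,\xi)$. The cases $a=1$ and $b=1$ follow by continuity. A maximum of affine functions of $\xi$ is convex. Taking $u=r$ in both brackets gives $D(r,\xi)\ge G_b(r)-G_a(r)$. ∎

**Lemma B.3 (All production serves consumption).** In any equilibrium, for $j\in N\cup\{0\}$ and $s\ge0$,

$$q_{j,s}=\sum_{t\ge s}\ \sum_{\gamma\text{ from }(1,t)\text{ to }(j,s)}c_t\,z(\gamma).$$

The sum includes the chain with no links when $j=1$ and $t=s$.

**Proof.** Substitute (1) into (2) and repeat $m$ times. This gives the terms with fewer than $m$ links, plus a remainder. The remainder is the sum of $q_{i,t}z(\gamma)$ over the chains with $m$ links from any $(i,t)$ to $(j,s)$.

Let $y(\gamma)$ be the product of the equilibrium cost shares on $\gamma$. Markups are at least one, so $\delta^sp_{j,s}z(\gamma)\le\delta^tp_{i,t}\,y(\gamma)$. The present value of the remainder is thus at most

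$$\sum_{i,t}\delta^tp_{i,t}q_{i,t}\,\Pr\big(\text{the chain from }(i,t)\text{ has at least }m\text{ links}\big).$$

Each probability tends to zero, and the present value of sales is finite. The remainder vanishes by dominated convergence. ∎

**Lemma B.4 (A floor under wages).** If $0<\beta<\liminf_t\beta_t$, then $\inf_tr_t>0$ and $\beta^*r_t^\varepsilon\ge\beta$ for all large $t$.

**Proof.** Take $\beta'$ strictly between $\beta$ and $\liminf_t\beta_t$. Since $\beta_t=\beta^*r_t/r_{1,t}^{1-\varepsilon}$, for all large $t$ we have

$$r_t\ge(\beta'/\beta^*)\,r_{1,t}^{1-\varepsilon}.\tag{13}$$

Let $m_t$ be the smallest of $r_0,\dots,r_t$ and the price ratios of the inherited inputs. The first inequality of (11), which uses only Lemma B.1, gives $r_{1,t}\ge m_t$. If $t$ is large and $r_t=m_t$, then (13) and $\varepsilon\le1$ give $m_t^\varepsilon\ge\beta'/\beta^*$. Hence the nonincreasing sequence $m_t$ is bounded away from zero.

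Let $\rho:=\liminf_tr_t>0$. There is nothing more to prove if $\rho=\infty$. Otherwise, note that the chains from $(1,t)$ that end before any fixed date have vanishing probability as $t\to\infty$. So (11) gives $\liminf_tr_{1,t}\ge\rho$. Then (13) gives $\rho^\varepsilon\ge\beta'/\beta^*>\beta/\beta^*$. ∎
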